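\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\title[Wulff construction for kinetically constrained models]
{Donsker-Varadhan large deviations and the Wulff construction
for kinetically constrained models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the East and the one-spin facilitated Fredrickson-Andersen
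models in dimension $d\ge2$, in a convex domain of linear size $N$ with
facilitating boundary. We show that, on the scale $N^{d-1}$, the
Donsker-Varadhan functional $\Gamma$-converges to the expectation of an
anisotropic perimeter of the inactive region. Large deviations
principles of surface order follow for the time averaged density and
activity. They determine the finite size scaling of the dynamical phase
transition, for which the work of Bodineau and Toninelli gave only
bounds. The transition is of first order and its location is a Cheeger
constant. In two dimensions the scaling function and the shape of the
inactive region are given in closed form in terms of the Wulff shape.
\end{abstract}

\keywords{Kinetically constrained models, Large deviations,
$\Gamma$-convergence, Wulff construction, Dynamical phase transitions}
\subjclass[2010]{Primary 60K35, 60F10; Secondary 82C22, 49J45.}

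\maketitle

\section{Introduction}
\label{s1}

Kinetically constrained models are spin flip dynamics in which a site can
be updated only if an excitation is present nearby. They were proposed as
simple models of supercooled liquids \cite{FA,JE}; see \cite{HT} for the
mathematical theory. Their equilibrium is a product measure, so that the
statics displays no transition. It was discovered in \cite{GJ} that a
transition occurs instead in the space of trajectories. Let $\mc A_T$ be
the \emph{activity}, that is, the number of flips up to time $T$ in a
domain of linear size $N$, and set
\begin{equation}
\label{psi}
\psi_N(s) \;=\; \lim_{T\to\infty}\frac1T\,\log \bb E\big[e^{-s\mc A_T}\big]\;.
\end{equation}
In the thermodynamic limit $N^{-d}\psi_N$ develops a corner at $s=0$. The
unbiased dynamics thus lies at the coexistence of an active phase, with
mean activity $\bb A$ per site, and an inactive one with no excitations.

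The natural next question is how the two phases share the domain, and at
which cost. Bodineau and Toninelli \cite{BT} addressed it through the
finite size scaling of \eqref{psi}. For $d=1$ they proved that the limit
of $\psi_N(\lambda/N)$ is linear for small $\lambda$ and constant for
large $\lambda$, and they conjectured that it has the form
\begin{equation}
\label{1d}
\max\{-\lambda\bb A\,,\,-\Sigma\}\;,
\end{equation}
where $\Sigma$ is a surface tension; see also \cite{BLT}. For $d\ge2$
they showed that the order of the cost depends on the boundary condition.
They also obtained a linear regime at small bias and bounds, with
different constants, on the probability of a reduced activity.
Two-dimensional systems have since been studied numerically
\cite{CVWT,CBG}. To our knowledge, for $d\ge2$ neither the existence of
the scaling function, nor the position of the transition, nor the
geometry of the coexisting phases has been established.

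In this article we answer these questions in every dimension $d\ge 2$ and
at every density, for a convex domain $N\Omega$ surrounded by
excitations. We construct a convex surface tension $\tau$ and prove that
\begin{equation}
\label{0main}
\lim_{N\to\infty}\frac{\psi_N(\lambda/N)}{N^{d-1}}
\;=\; -\min_{V\subset\Omega}\Big\{\int_{\partial^*V}\tau(n_V)\,d\mc H^{d-1}
\,+\,\lambda\,\bb A\,|\Omega\setminus V|\Big\}\;.
\end{equation}
The minimizing set $V$ is the inactive region seen in the biased
ensemble. It is empty up to a critical value of $\lambda$, at which a
droplet of macroscopic volume appears. The droplet need not fill the
domain, and the analogue of \eqref{1d} is in general false. For the two
standard models on the unit square, the right-hand side of \eqref{0main}
equals
\begin{equation}
\label{0sq}
-\lambda\bb A\ \ \text{ if }\ \lambda\bb A\le \omega+|W|^{1/2}\;,\qquad
-2\omega+\frac{\omega^2-|W|}{\lambda\bb A}\ \ \text{ otherwise}\;,
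\end{equation}
where $W$ is the Wulff shape of $\tau$ and $\omega$ is its width along
the axes.

The strategy is borrowed from Bertini, Gabrielli and Landim \cite{BGL},
who treated the weakly asymmetric exclusion process. They take the long
time limit first, by the Donsker-Varadhan theorem, and then compute the
$\Gamma$-limit of the rate functional as $N\to\infty$. The limit is
affine, being the expectation of a macroscopic action, and the observables
of interest are reached by projection. We follow the same route, and find
an anisotropic perimeter in the place of the action. The proof of the
$\Gamma$-convergence is however different. In \cite{BGL} the cost is
carried by regions in local equilibrium. Here such regions cost nothing,
and the whole energy sits on interfaces whose microscopic structure is
unknown.

We deal with this difficulty by tools from the variational theory of
phase coexistence, applied to probability measures on configurations. The
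lower bound uses the blow-up method of \cite{FM} and De Giorgi's choice of
a good shell. The upper bound uses polyhedral approximation, as in
\cite{AB} and in the Wulff construction for equilibrium systems
\cite{BIV}. Mixtures of profiles are separated by the IMS localization
formula \cite{CFKS}. The only deep probabilistic input is the spectral gap
of the one-dimensional East model \cite{AD,CMRT}.

\section{Notation and Results}
\label{s2}

\subsection*{Microscopic dynamics}
Fix $d\ge2$, $q\in(0,1)$, $p=1-q$, and a finite set
$U\subset\bb Z^d\setminus\{0\}$ which contains the canonical basis
$e_1,\dots,e_d$. Let $R=\max_{u\in U}|u|_\infty$. For
$\eta\in\{0,1\}^{\bb Z^d}$, the site $x$ is \emph{excited} if $\eta_x=1$.
The constraint and the flip rate at $x$ are
\[
c_x(\eta)=\max_{u\in U}\eta_{x+u}\;,\qquad
\mf r_x(\eta)=c_x(\eta)\,\big[\,q(1-\eta_x)+p\,\eta_x\,\big]\;.
\]
The choice $U=\{\pm e_1,\dots,\pm e_d\}$ gives the one-spin facilitated
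Fredrickson-Andersen model (FA-1f). The choice $U=\{e_1,\dots,e_d\}$ gives
the $d$-dimensional East model \cite{CFM}. We write $\nu$ for the
Bernoulli product measure of density $q$, on any set of sites, and
$\bb A=\nu(\mf r_0)=2pq(1-p^{|U|})$.

Let $\Omega\subset\bb R^d$ be bounded, open and convex. Set
$\Lambda_N=N\Omega\cap\bb Z^d$ and $\Sigma_N=\{0,1\}^{\Lambda_N}$.
Configurations in $\Sigma_N$ are completed by $\eta_y=1$ for
$y\notin\Lambda_N$, and $c^N_x$, $\mf r^N_x$ denote the resulting
constraints and rates. We consider the Markov chain with generator
\[
(L_Nf)(\eta)=\sum_{x\in\Lambda_N}\mf r^N_x(\eta)\,\big[f(\eta^x)-f(\eta)\big]\;,
\]
where $\eta^x$ is $\eta$ flipped at $x$. It is reversible with respect to
$\nu$. It is also irreducible, as one can excite all sites in decreasing
order of their first coordinate. Its law started from $\eta$ is denoted by
$\bb P^N_\eta$, and the expectation for the stationary chain by
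$\bb E^N_\nu$.

The limit \eqref{psi} does not depend on the initial condition. For
$\lambda\in\bb R$, weight the trajectories on $[0,T]$ by
$e^{-\lambda\mc A_T/N}$. As $T\to\infty$, the law of $\eta(T/2)$ under the
normalized weights converges to a probability on $\Sigma_N$, denoted by
$\mu_{N,\lambda}$.

\subsection*{Empirical density}
Let $\mc M$ be the set of measurable functions $\rho\colon\Omega\to[0,1]$
with the weak topology of $L^2(\Omega)$. It is compact and metrizable, and
so is the space $\ms P(\mc M)$ of probabilities on it. Define
$\pi_N\colon\Sigma_N\to\mc M$ and the time averaged law of the density by
\[
\pi_N(\eta)(y)=\eta_{\lfloor Ny\rfloor}\;,\qquad
\wp_{T,N}=\frac1T\int_0^T\delta_{\pi_N(\eta(t))}\,dt\;\in\ms P(\mc M)\;.
\]
To a Borel set $V\subset\Omega$ we associate the profile
$\rho_V=q\,\mathbf 1_{\Omega\setminus V}$.

\subsection*{Surface tension}
A \emph{state} is a probability on $\{0,1\}^{\bb Z^d}$ under which the
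spins outside some finite set are independent of each other and of the
remaining ones. Given a state $\mu$, a site $x$, and a local function
$w\ge0$ which does not depend on $\eta_x$, let
\begin{equation}
\label{Ex}
\mc E_x(\mu;w)=\sum_{\eta\colon\eta_x=0}w(\eta)\,
\Big(\sqrt{q\,\mu(\eta)}-\sqrt{p\,\mu(\eta^x)}\Big)^2\;.
\end{equation}
The sum runs over the configurations in a large finite set, $\mu$ being
replaced by its marginal; the result does not depend on this set. The same
formula is used for measures on finitely many spins. The \emph{energy} of
$\mu$ at $x$ and in $B\subset\bb Z^d$ are
\[
\mc D_x(\mu)=\mc E_x(\mu;c_x)\;,\qquad
\mc D_B(\mu)=\sum_{x\in B}\mc D_x(\mu)\;.
\]

For each unit vector $n$ fix, in a Borel way, a closed unit cube $Q^n$
centered at the origin with two faces orthogonal to $n$. Let
$\Lambda^n_L=LQ^n\cap\bb Z^d$ and $b=2R\sqrt d$, so that $|u|\le b/2$ on
$U$. Let $\nu^n$ be the product state with density $q$ on
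$\{x\cdot n\ge0\}$ and no excitation on $\{x\cdot n<0\}$. For $L\in\bb N$
set
\begin{equation}
\label{tau}
e_L(n)=\min_{\mu}\,\mc D_{\Lambda^n_{L+b}}(\mu\otimes\nu^n)\;,\qquad
\tau(n)=\liminf_{L\to\infty}\frac{e_L(n)}{L^{d-1}}\;.
\end{equation}
Here $\mu$ ranges over the probabilities on $\{0,1\}^{\Lambda_L^n}$, and
$\nu^n$ is used outside $\Lambda^n_L$. We extend $\tau$ to $\bb R^d$ by
positive homogeneity of degree one. The \emph{Wulff shape} is
\[
W=\{y\in\bb R^d: y\cdot n\le\tau(n)\text{ for all }n\}\;.
\]
Let $\sigma_U(n)=\max_{u\in U}(u\cdot n)^+$ and
$\beta=\max\{\gamma q^2,[(q-\sqrt p)^+]^2\}$, where $\gamma>0$ is the
spectral gap of the one-dimensional East model, see \eqref{gap}.

\begin{proposition}
\label{p:tau}
The function $\tau$ is convex and $\beta\,\sigma_U\le\tau\le q\,\sigma_U$.
Hence $\tau$ is the support function of $W$, and
$\beta\conv(U\cup\{0\})\subset W\subset q\conv(U\cup\{0\})$.
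\end{proposition}

Note that $\beta\to1$ as $q\to1$. For the East model $\tau$ is not even,
and it vanishes on the negative orthant.

We refer to \cite{Ma} for sets of finite perimeter. If $V\subset\Omega$
has finite perimeter in $\bb R^d$, with reduced boundary $\partial^*V$ and
outer normal $n_V$, let
\[
\Per_\tau(V)=\int_{\partial^*V}\tau(n_V)\,d\mc H^{d-1}\;.
\]
The part of $\partial^*V$ lying on $\partial\Omega$ is included. Define
$\mc F\colon\mc M\to[0,+\infty]$ by $\mc F(\rho_V)=\Per_\tau(V)$ for such
sets, and by $\mc F=+\infty$ on all other profiles.

\subsection*{Level two large deviations}
We shall see that $\mc F$ is lower semicontinuous. Let
\begin{equation}
\label{I}
I(\wp)=\int_{\mc M}\mc F\,d\wp\;,\qquad\wp\in\ms P(\mc M)\;.
\end{equation}

\begin{theorem}
\label{t:ldp}
The functional $I$ is good and affine. If $\ms C\subset\ms P(\mc M)$ is
closed and $\ms O\subset\ms P(\mc M)$ is open, then
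\begin{align*}
\limsup_{N\to\infty}\limsup_{T\to\infty}\sup_{\eta\in\Sigma_N}
\frac1{TN^{d-1}}\log\bb P^N_\eta\big[\wp_{T,N}\in\ms C\big]
&\le-\inf_{\ms C}I\;,\\
\liminf_{N\to\infty}\liminf_{T\to\infty}\inf_{\eta\in\Sigma_N}
\frac1{TN^{d-1}}\log\bb P^N_\eta\big[\wp_{T,N}\in\ms O\big]
&\ge-\inf_{\ms O}I\;.
\end{align*}
\end{theorem}

\subsection*{Dynamical phase transition}
Let
\begin{equation}
\label{phi}
\varphi(\lambda)=-\min_{V}\big\{\Per_\tau(V)+\lambda\bb A\,|\Omega\setminus V|\big\}\;,
\qquad
\lambda_c=\frac1{\bb A}\,\inf_{|V|>0}\frac{\Per_\tau(V)}{|V|}\;,
\end{equation}
where $V$ ranges over the subsets of $\Omega$ of finite perimeter,
identified up to null sets.

\begin{theorem}
\label{t:phi}
Fix $\lambda\in\bb R$.
\begin{itemize}
\item[(i)] $N^{1-d}\psi_N(\lambda/N)\to\varphi(\lambda)$. Every cluster
point of $\mu_{N,\lambda}\circ\pi_N^{-1}$ is concentrated on the profiles
$\rho_V$ with $V$ a minimizer in \eqref{phi}.
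\item[(ii)] $0<\lambda_c<\infty$. For $\lambda<\lambda_c$ the only
minimizer is the empty set. At $\lambda_c$ the derivative of $\varphi$ has
a jump of size at least $\bb A\,|W|\,(d/\lambda_c\bb A)^d$.
\item[(iii)] For a sequence of times $T=T_N>0$,
\[
\lim_{N\to\infty}\frac1{TN^{d-1}}\log\bb E^N_\nu\big[e^{-\lambda\mc A_T/N}\big]
=\begin{cases}
\varphi(\lambda)&\text{if }T/N\to\infty\;,\\
-\lambda\bb A\,|\Omega|&\text{if }T/N\to0\;.
\end{cases}
\]
\end{itemize}
\end{theorem}

By (iii), and unlike in \cite{BGL}, the limits in $T$ and $N$ do not
commute. The transition becomes visible on times of order $N$.

\begin{corollary}
\label{c:act}
The bounds of Theorem~\ref{t:ldp} hold for the real random variables
$\mc A_T/(TN^d)$, with the rate function
$\mc I(a)=\sup_\lambda\{-\lambda a-\varphi(\lambda)\}$.
\end{corollary}

By \eqref{phi}, $\mc I$ is the closed convex envelope of the isoperimetric
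function $a\mapsto\inf\{\Per_\tau(V):\bb A|\Omega\setminus V|=a\}$.

\subsection*{Shape of the inactive region}
In the plane the variational problem can be solved. For $r>0$ let
$\Omega_r=\{y:y+rW\subset\overline\Omega\}$.

\begin{theorem}
\label{t:2d}
Let $d=2$, $\lambda>0$ and $r=1/(\lambda\bb A)$. Then
\[
\varphi(\lambda)=-\lambda\bb A\,|\Omega|+\frac1r\big(|\Omega_r|-r^2|W|\big)^+\;,
\]
and $\lambda_c$ corresponds to the unique solution of
$|\Omega_r|=r^2|W|$. For $\lambda>\lambda_c$ the only minimizer is
$V_r=\Omega_r+rW$. In particular, $\pi_N$ converges to $\rho_{V_r}$ in
$\mu_{N,\lambda}$-probability.
\end{theorem}

For the East and FA-1f models on the unit square, let
$\omega=\tau(e_1)+\tau(-e_1)$. By symmetry
$|\Omega_r|=[(1-r\omega)^+]^2$, which gives \eqref{0sq}. In terms of the
inactive fraction $v=1-a/\bb A\in[0,1]$, the rate function of the activity
is then
\[
\mc I(a)=\begin{cases}
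\big(\omega+|W|^{1/2}\big)\,v&\text{if }v\le 2|W|^{1/2}/(\omega+|W|^{1/2})\;,\\
2\omega-2\sqrt{(\omega^2-|W|)(1-v)}&\text{otherwise.}
\end{cases}
\]
This agrees with the one-dimensional picture \eqref{1d} only if $W$ is a
square with sides parallel to the axes. The next statement excludes this
possibility, and its analogue in higher dimension, for large $q$.

\begin{proposition}
\label{p:corner}
Consider the East or the FA-1f model on $\Omega=(0,1)^d$, and assume that
$d\beta>q$. This holds for every $d\ge2$ if $q\ge0.95$. Then
$\varphi(\lambda)\to-\Per_\tau(\Omega)$ as $\lambda\to+\infty$, but
$\varphi(\lambda)>-\Per_\tau(\Omega)$ for every $\lambda$. Thus a
macroscopic part of the cube remains active at every $\lambda$.
\end{proposition}

We do not know whether the restriction on $q$ can be removed from
Proposition~\ref{p:corner}; all other results hold for every $q\in(0,1)$.
We do not compute $\tau$ in closed form. The sparse boundary conditions
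also considered in \cite{BT}, and cooperative constraints, are not treated.

\section{Donsker-Varadhan large deviations principle}
\label{s3}

We first list the properties of \eqref{Ex} that will be used. If
$g=\sqrt{d\mu/d\nu}$, computed in a large finite set, then
$\mc E_x(\mu;w)=\nu(w\Var_xg)$, where $\Var_x$ is the variance with
respect to $\eta_x$ under $\nu$. Moreover:

\begin{itemize}
\item[(E1)] $\mc E_x(\mu;w)$ is linear in $w$, and
$0\le\mc E_x(\mu;w)\le\mu(w)$.
\item[(E2)] The function $(a,a')\mapsto(\sqrt{qa}-\sqrt{pa'})^2$ is convex
and homogeneous, hence subadditive. Therefore $\mc E_x$ is convex in
$\mu$. It does not increase if $\mu$ is replaced by its marginal on a set
containing $x$ and the sites on which $w$ depends. Finally,
\begin{equation}
\label{two}
\mc E_x(\mu;w)\ge\Big(\sqrt{q\,\mu(w(1-\eta_x))}-\sqrt{p\,\mu(w\eta_x)}\Big)^2\;.
\end{equation}
\item[(E3)] If $\mu=\mu'\otimes\mu''$ and $\eta_x$ belongs to the first
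factor, then $\mc E_x(\mu;w)=\mc E_x(\mu';\mu''(w))$. In particular,
$\mc E_x(\mu;w)=0$ if $\eta_x$ is independent of the other spins and has
mean $q$, while $\mc E_x(\mu;w)=q\,\mu(w)$ if $\eta_x=0$ almost surely.
\end{itemize}

For a probability $\mu=g^2\nu$ on $\Sigma_N$, with $g\ge0$, let
\[
H_N(\mu)=-\nu(g\,L_Ng)=\sum_{x\in\Lambda_N}\mc E_x(\mu;c^N_x)\;.
\]
Denote by $\bar\mu$ the state obtained by completing $\mu$ with $\nu$
outside $\Lambda_N$. By (E3) the outer sites carry no energy, and
$c_x\le c^N_x$ on the inner ones. Hence
\begin{equation}
\label{ext}
\mc D_{\bb Z^d}(\bar\mu)\le H_N(\mu)\;.
\end{equation}
This inequality allows us to treat the boundary as a piece of the active
phase.

The Donsker-Varadhan theorem for finite reversible irreducible chains
\cite{DV} states that, as $T\to\infty$, the occupation measure satisfies a
large deviations principle with speed $T$ and rate $H_N$, uniformly in the
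initial configuration. By contraction, $\wp_{T,N}$ satisfies one with rate
\[
I_N(\wp)=\inf\big\{H_N(\mu):\mu\circ\pi_N^{-1}=\wp\big\}\;.
\]

Let $\mf r^N=\sum_{x\in\Lambda_N}\mf r^N_x$. By the Feynman-Kac formula,
$\bb E^N_\nu[e^{-s\mc A_T}]=\nu(e^{TL_{N,s}}1)$, where
$L_{N,s}=e^{-s}L_N-(1-e^{-s})\,\mf r^N$. This operator is self-adjoint in
$L^2(\nu)$, and $\psi_N(s)$ is its largest eigenvalue. Thus
\begin{equation}
\label{RR}
-\psi_N(s)=\min_\mu\big\{e^{-s}H_N(\mu)+(1-e^{-s})\,\mu(\mf r^N)\big\}\;.
\end{equation}
The minimum is attained at $g_s^2\nu$, where $g_s$ is the normalized
positive eigenfunction. For $s=\lambda/N$ this measure is
$\mu_{N,\lambda}$.

\section{Variational convergence of the Donsker-Varadhan functional}
\label{s4}

This section is devoted to the following result. Equi-coercivity is not an
issue, as $\ms P(\mc M)$ is compact.

\begin{theorem}
\label{t:gamma}
The functional $\mc F$ is lower semicontinuous, and $N^{1-d}I_N$
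$\Gamma$-converges to $I$. That is, for every $\wp\in\ms P(\mc M)$ we have
$\liminf_NN^{1-d}I_N(\wp_N)\ge I(\wp)$ whenever $\wp_N\to\wp$, and
$\limsup_NN^{1-d}I_N(\wp_N)\le I(\wp)$ for some sequence $\wp_N\to\wp$.
\end{theorem}

We say that a sequence $\mu_N$ of probabilities on $\Sigma_N$, possibly
defined only along a subsequence, \emph{concentrates at} $\rho\in\mc M$ if
$\mu_N\circ\pi_N^{-1}\to\delta_\rho$. Subsections \ref{s41}--\ref{s43} deal
with such sequences, and Subsection~\ref{s44} with the general case. We
rely on the local bounds of Appendix~\ref{sA}, which do not depend on this
section. Profiles are extended by the value $q$ outside $\Omega$.

\subsection{Profiles of finite energy}
\label{s41}

\begin{lemma}
\label{l:bv}
Assume that $\mu_N$ concentrates at $\rho$ and that
$H_N(\mu_N)\le C_1N^{d-1}$. Then $\rho=\rho_V$ for a set $V\subset\Omega$
of finite perimeter. Moreover, the functions
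$m_N(y)=\bar\mu_N(\eta_{\lfloor Ny\rfloor})$ satisfy
$\|m_N-\rho_V\|_{L^1(\bb R^d)}\to0$.
\end{lemma}

\begin{proof}
The sequence $m_N$ converges weakly to $\rho$, and it equals $q$ outside a
shrinking neighborhood of $\Omega$. By \eqref{ext} and
Lemma~\ref{l:loc}(a), $(m_N-q)^+\to0$ in $L^1$. In particular $\rho\le q$.

Let $v\ne0$ be a lattice vector with nonnegative coordinates. Fix a path
from $v$ to $0$ with steps in $\{-e_1,\dots,-e_d\}$, and apply
Lemma~\ref{l:path} to all its translates. Summing and using \eqref{ext},
\begin{equation}
\label{sum}
\sum_{x\in\bb Z^d}\mc E_x(\bar\mu_N;\eta_{x+v})
\le\gamma^{-1}\,|v|_1\,C_1N^{d-1}\;.
\end{equation}

For $0\le w\le1$, factoring the difference
$\mu(w(\eta_x-q))=p\mu(w\eta_x)-q\mu(w(1-\eta_x))$ and using \eqref{two}
gives $|\mu(w(\eta_x-q))|\le\mc E_x(\mu;w)^{1/2}$. Fix $h>0$ and let
$M=\lfloor hN\rfloor$. By \eqref{sum} and Schwarz inequality,
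\[
\Big|\,\bar\mu_N\Big(\frac1{N^d}\sum_{x\in\Lambda_N}(\eta_x-q)\,
\frac1{M^d}\sum_{v\in\{1,\dots,M\}^d}\eta_{x+v}\Big)\Big|\le C\sqrt h\;.
\]
Since $\mu_N$ concentrates at $\rho$, the bounded random variable on the
left converges in probability to
\[
\int_\Omega dy\,\big(\rho(y)-q\big)\,\frac1{h^d}\int_{[0,h]^d}dz\,\rho(y+z)\;.
\]
Letting $h\to0$ we get $\int\rho\,(q-\rho)=0$. As $0\le\rho\le q$, it
follows that $\rho=\rho_V$ for some $V\subset\Omega$. On $V$ we have
$m_N\ge0$, and off $V$ we have $(m_N-q)^+\to0$ in $L^1$. The weak
convergence of $m_N$ is therefore strong.

Next, \eqref{two} and the inequality $(a-a')^2\ge a^2/2-a'^2$ yield
\[
\tfrac q2\,\bar\mu_N(\eta_{x+v})\le\mc E_x(\bar\mu_N;\eta_{x+v})+\bar\mu_N(\eta_x)\;.
\]
Choose $v=Me_i$ and $x=\lfloor Ny\rfloor$, and integrate over $y\in V$. By
\eqref{sum} and the convergence of $m_N$,
\[
\tfrac{q^2}2\,\big|V\setminus(V-he_i)\big|\le\gamma^{-1}C_1h\;.
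\]
The sets $V$ and $V-he_i$ have the same finite measure, so their symmetric
difference has measure $O(h)$. This holds for each $i$, hence $V$ has
finite perimeter.
\end{proof}

\subsection{The $\Gamma$-liminf}
\label{s42}

The next lemma shows that the boundary condition in \eqref{tau} can be
replaced by a condition on the mean density.

\begin{lemma}
\label{l:cut}
Fix a unit vector $n$. Let $L_k\to\infty$ and let $\mu_k$ be states such
that
\begin{equation}
\label{close}
\sum_{x\in\Lambda^n_{L_k}}\big|\mu_k(\eta_x)-\nu^n(\eta_x)\big|=o(L_k^d)\;.
\end{equation}
Then $\liminf_kL_k^{1-d}\,\mc D_{\Lambda^n_{L_k}}(\mu_k)\ge\tau(n)$.
\end{lemma}

\begin{proof}
We drop the index $k$. Passing to a subsequence, we may assume that the
lower limit is a finite limit. Fix $\epsilon\in(0,1/4)$. For an integer
$\ell\in[(1-2\epsilon)L,(1-\epsilon)L]$, let $\mu^\ell$ be the product of
the marginal of $\mu$ on $\Lambda^n_\ell$ with $\nu^n$ outside
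$\Lambda^n_\ell$.

If $x\in\Lambda^n_{\ell-b}$, then $x+U\subset\Lambda^n_\ell$, and (E2)
gives $\mc D_x(\mu^\ell)\le\mc D_x(\mu)$. For every $x$ we have
$\mc D_x(\mu^\ell)\le\xi_x$, where
\[
\xi_x=\begin{cases}
\mc E_x(\mu;1)&\text{if }x\cdot n\ge0\;,\\
1&\text{if }-b\le x\cdot n<0\;,\\
\sum_{u\in U}\mu(\eta_{x+u})&\text{if }x\cdot n<-b\;.
\end{cases}
\]
In the first case this follows from (E2) if $x\in\Lambda^n_\ell$, and from
(E3) otherwise. In the other cases it follows from (E1), because
$\mu^\ell(\eta_y)\le\mu(\eta_y)$ when $y\cdot n<0$. Consequently,
\[
e_\ell(n)\le\mc D_{\Lambda^n_L}(\mu)
+\sum_{x\in\Lambda^n_{\ell+b}\setminus\Lambda^n_{\ell-b}}\xi_x\;.
\]

By \eqref{close} and Lemma~\ref{l:loc}(c), the sum of $\xi_x$ over
$\Lambda^n_{(1-\epsilon)L+b}$ is $o(L^d)$. Each site lies in at most $2b+1$
of the shells $\Lambda^n_{\ell+b}\setminus\Lambda^n_{\ell-b}$, and there
are about $\epsilon L$ shells. For one of them the last sum is thus
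$o(L^{d-1})$. Hence
$(1-2\epsilon)^{d-1}\tau(n)\le\lim L^{1-d}\mc D_{\Lambda^n_L}(\mu)$, and
$\epsilon$ is arbitrary.
\end{proof}

\begin{proposition}
\label{p:inf}
If $\mu_N$ concentrates at $\rho$, then
$\liminf_NN^{1-d}H_N(\mu_N)\ge\mc F(\rho)$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is a finite limit. By
Lemma~\ref{l:bv}, $\rho=\rho_V$ with $V$ of finite perimeter. The measures
\[
\mf m_N=N^{1-d}\sum_x\mc D_x(\bar\mu_N)\,\delta_{x/N}
\]
are supported in $\overline\Omega$. Along a subsequence they converge
weakly to a measure $\mf m$ whose mass, by \eqref{ext}, is at most
$\lim N^{1-d}H_N(\mu_N)$. Let $\theta$ be the density of the absolutely
continuous part of $\mf m$ with respect to the restriction of
$\mc H^{d-1}$ to $\partial^*V$. It suffices to prove that
$\theta\ge\tau(n_V)$ almost everywhere on $\partial^*V$.

We use the Besicovitch differentiation theorem and De Giorgi's theorem on
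the blow-up of the reduced boundary \cite[Chapters 5 and 15]{Ma}. They show
that for almost every $z\in\partial^*V$, with $n=n_V(z)$ and
$\Pi^-=\{y:(y-z)\cdot n<0\}$, as $r\to0$,
\[
\mf m(z+rQ^n)=\big(\theta(z)+o(1)\big)\,r^{d-1}\;,\qquad
\big|(V\triangle\Pi^-)\cap(z+rQ^n)\big|=o(r^d)\;.
\]
Fix such a point, which may lie on $\partial\Omega$, and a sequence
$r_k\to0$. Since $Q^n$ is closed,
$\limsup_N\mf m_N(z+r_kQ^n)\le\mf m(z+r_kQ^n)$. By Lemma~\ref{l:bv} we can
then choose $N_k$ with $r_kN_k\to\infty$ and
\[
\mf m_{N_k}(z+r_kQ^n)\le\big(\theta(z)+o(1)\big)\,r_k^{d-1}\;,\qquad
\|m_{N_k}-\rho_V\|_{L^1}=o(r_k^d)\;.
\]
Let $L_k=\lfloor r_kN_k\rfloor-2d$, so that
$\lfloor N_kz\rfloor+L_kQ^n\subset N_k(z+r_kQ^n)$. Translate
$\bar\mu_{N_k}$ so as to bring $\lfloor N_kz\rfloor$ to the origin. The
resulting states satisfy \eqref{close}, and their energy in
$\Lambda^n_{L_k}$ is at most $(\theta(z)+o(1))L_k^{d-1}$. By
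Lemma~\ref{l:cut}, $\theta(z)\ge\tau(n)$.
\end{proof}

\subsection{The $\Gamma$-limsup}
\label{s43}

\begin{proposition}
\label{p:sup}
For each $\rho\in\mc M$ with $\mc F(\rho)<\infty$ there is a sequence
$(\mu_N:N\ge1)$ which concentrates at $\rho$ and satisfies
$\limsup_NN^{1-d}H_N(\mu_N)\le\mc F(\rho)$.
\end{proposition}

\begin{proof}
For a constant $C_0$ that depends only on $d$ and $U$, and is fixed below,
define on the unit sphere
\[
\bar\tau(n')=\inf\Big\{\frac{e_L(n)}{L^{d-1}}+\frac{C_0}L\;:\;
L\in\bb N,\ |n|=1,\ |n-n'|<\frac1L\Big\}\;.
\]
This function is upper semicontinuous and $0\le\bar\tau\le\tau$. It is
bounded by Lemma~\ref{l:bounds}. We prove the statement with
$\Per_{\bar\tau}(V)$ in place of $\mc F(\rho_V)$.

\smallskip\noindent\emph{Polyhedra.}
Let $V$ be a polyhedron whose closure lies in $\Omega$. Let $\nu^{NV}$ be
the product state with no excitation in $NV$ and density $q$ elsewhere. By
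(E3), $\mc D_x(\nu^{NV})=0$ unless $x$ is within distance $b$ of
$N\partial V$. We modify this state near each face separately.

Let $S$ be a face, with outer normal $n'$, and let $\Pi$ be the hyperplane
containing $NS$. Fix $\delta>0$ and a pair $(L,n)$ as in the definition of
$\bar\tau(n')$. Let $O$ be a rotation such that $On=n'$ and
$\|O-\mathrm{Id}\|<1/L$. Tile $\Pi$ by translates of the
$(d-1)$-dimensional cube $(L+K)\,O(Q^n\cap n^\perp)$. Keep the tiles whose
center $z$ lies in $NS$, at distance at least $\delta N$ from the relative
boundary of $NS$. For large $N$ there are at most
$\mc H^{d-1}(S)(N/L)^{d-1}$ of them.

To each such tile attach the \emph{cell} $\lfloor z\rfloor+\Lambda^n_L$ and
the \emph{enlarged cell} $\lfloor z\rfloor+\Lambda^n_{L+b}$. The rotation
moves the points of $(L+b)Q^n$ by a distance bounded independently of $L$.
We may thus choose $K=K(d,U)$ so that the enlarged cell is contained in the
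interior of $z+(L+K)OQ^n$. For large $N$ all enlarged cells, including
those of different faces, are then disjoint.

Let $\mu_N$ be the product of the translated minimizers in \eqref{tau} on
the cells, and of $\nu^{NV}$ on the remaining sites. We bound its energy
site by site, recalling that $\mc D_x\le1$.

Suppose first that $x$ belongs to the enlarged cell attached to $z$. Then
$x+U$ meets no other cell. By (E3), $\mc D_x(\mu_N)$ equals the
corresponding term in $e_L(n)$, unless some $y\in x+(U\cup\{0\})$ outside
the cell has different laws under $\nu^{NV}$ and under the translate of
$\nu^n$. The numbers $(y-z)\cdot n'$ and $(y-\lfloor z\rfloor)\cdot n$
differ by a bounded amount. An exceptional $x$ is therefore within bounded
distance both of $\Pi$ and of the boundary of the cell. There are at most
$CL^{d-2}$ such sites per tile.

Suppose now that $x$ belongs to no enlarged cell. Then
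$\mc D_x(\mu_N)=\mc D_x(\nu^{NV})$, and only the sites within distance $b$
of $N\partial V$ contribute. Those which project onto a retained tile are
within bounded distance of its relative boundary, and again number at most
$CL^{d-2}$ per tile. The others are within distance $O(\delta N)$ of the
$(d-2)$-dimensional skeleton of $N\partial V$, and number at most
$C_V\,\delta N^{d-1}$.

The constants $C$ depend only on $d$ and $U$, and we take $C_0$ to be their
sum. The spins near and outside the boundary of $\Lambda_N$ are independent
with mean $q$. By (E3), the marginal of $\mu_N$ on $\Lambda_N$, still
denoted by $\mu_N$, therefore satisfies
\[
\limsup_{N\to\infty}\frac{H_N(\mu_N)}{N^{d-1}}\le
\sum_S\mc H^{d-1}(S)\Big(\frac{e_{L_S}(n_S)}{L_S^{d-1}}+\frac{C_0}{L_S}\Big)
+C_V\,\delta\;,
\]
where $(L_S,n_S)$ is the pair chosen for $S$. The cells contain
$O(N^{d-1})$ sites, so $\mu_N$ concentrates at $\rho_V$. It remains to
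optimize over the pairs, let $\delta\to0$, and extract a diagonal sequence.

\smallskip\noindent\emph{General sets.}
Let $V\subset\Omega$ have finite perimeter. Contract it by a factor $t<1$
towards a point of $\Omega$. By convexity the new set $V^t$ is relatively
compact in $\Omega$. Moreover
$\Per_{\bar\tau}(V^t)=t^{d-1}\Per_{\bar\tau}(V)$, and $V^t\to V$ in $L^1$
as $t\to1$.

There are polyhedra $V_k$, with closure in $\Omega$, which converge to
$V^t$ in $L^1$ and whose perimeters converge to that of $V^t$
\cite[Chapter 13]{Ma}. By Reshetnyak's continuity theorem
\cite[Theorem 2.39]{AFP}, $\Per_f(V_k)\to\Per_f(V^t)$ for every continuous
function $f$ on the sphere. As $\bar\tau$ is a decreasing limit of such
functions, $\limsup_k\Per_{\bar\tau}(V_k)\le\Per_{\bar\tau}(V^t)$. A
further diagonal argument concludes the proof.
\end{proof}

\subsection{Mixtures of profiles}
\label{s44}

Let $(f_k)$ be dense in the unit ball of $C(\overline\Omega)$, and metrize
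$\mc M$ by
$\mathsf d(\rho,\rho')=\sum_{k\ge1}2^{-k}|\int(\rho-\rho')f_k|$. A single
flip moves $\pi_N$ by at most $N^{-d}$. We say that a probability on
$\Sigma_N$ is \emph{$\delta$-localized} if the image of its support under
$\pi_N$ has diameter at most $\delta$.

\begin{lemma}
\label{l:ims}
For each $\delta>0$ there is a constant $C_\delta$ with the following
property. Every probability $\mu$ on $\Sigma_N$ is a convex combination
$\sum_j\alpha_j\mu^j$ of $\delta$-localized probabilities such that
$\sum_j\alpha_jH_N(\mu^j)\le H_N(\mu)+C_\delta N^{-d}$.
\end{lemma}

\begin{proof}
By compactness there are finitely many Lipschitz functions $\theta_j\ge0$
on $\mc M$, with supports of diameter at most $\delta$, such that
$\sum_j\theta_j^2=1$. Set $\alpha_j\mu^j=\theta_j(\pi_N)^2\mu$. Write
$a=\sqrt{q\mu(\eta)}$ and $a'=\sqrt{p\mu(\eta^x)}$, and let $\theta_j$,
$\theta'_j$ stand for the values at $\pi_N(\eta)$, $\pi_N(\eta^x)$. Then
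\[
\sum_j(\theta_ja-\theta_j'a')^2=(a-a')^2+aa'\sum_j(\theta_j-\theta'_j)^2\;.
\]
The last sum is at most $C_\delta N^{-2d}$, and $\sum_\eta aa'\le1$.
Multiply by $c^N_x$ and sum over $\eta$ and $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gamma}]
Let $\rho_k\to\rho$, with $\mc F(\rho_k)<\infty$. By
Proposition~\ref{p:sup} we can select $N_k\to\infty$ and measures
$\mu_{N_k}$ which concentrate at $\rho$ and satisfy
$N_k^{1-d}H_{N_k}(\mu_{N_k})\le\mc F(\rho_k)+1/k$.
Proposition~\ref{p:inf} then gives
$\mc F(\rho)\le\liminf_k\mc F(\rho_k)$. Thus $\mc F$ is lower
semicontinuous.

For the $\Gamma$-liminf, fix $\epsilon>0$ and a continuous function
$G\le\mc F$. We claim that there are $\delta>0$ and $N_0$ such that
\begin{equation}
\label{unif}
N^{1-d}H_N(\mu)\ge\mu\big(G(\pi_N)\big)-\epsilon
\end{equation}
for all $N\ge N_0$ and all $\delta$-localized $\mu$. Otherwise, by the
compactness of $\mc M$, there would be a sequence which violates
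\eqref{unif} and concentrates at some $\rho$. Proposition~\ref{p:inf} would
give $\mc F(\rho)\le G(\rho)-\epsilon$, a contradiction.

By Lemma~\ref{l:ims}, \eqref{unif} extends to all $\mu$, up to an error
that vanishes as $N\to\infty$. If $\wp_N\to\wp$ we deduce that
$\liminf_NN^{1-d}I_N(\wp_N)\ge\int G\,d\wp-\epsilon$. Since $\mc F$ is an
increasing limit of continuous functions, the $\Gamma$-liminf follows.

For the $\Gamma$-limsup, assume that $I(\wp)<\infty$. Split $\mc M$ into
finitely many Borel sets $B_j$ of small diameter. In each set of positive
mass pick $\rho_j$ with $\wp(B_j)\mc F(\rho_j)\le\int_{B_j}\mc F\,d\wp$.
Then $\wp'=\sum_j\wp(B_j)\delta_{\rho_j}$ is close to $\wp$, and
$I(\wp')\le I(\wp)$. As $H_N$ is convex, the corresponding convex
combination of the sequences of Proposition~\ref{p:sup} is a recovery
sequence for $\wp'$. We conclude by a diagonal argument.
\end{proof}

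\begin{proof}[Proof of Proposition~\ref{p:tau}]
The bounds are proved in Lemma~\ref{l:bounds}. It remains to show that
$\tau(n)\le\tau(n_1)+\tau(n_2)$ when $n=n_1+n_2$. For collinear vectors
this is clear, since $\tau\ge0$.

Otherwise, take a polyhedron $V$ with closure in $\Omega$ and a face with
outer normal $n/|n|$. Inside this face choose a $(d-1)$-dimensional cube
$S$ with an edge in the plane spanned by $n_1$ and $n_2$. Cover $S$ with
$k$ parallel congruent triangular prisms, whose two free lateral faces have
outer normals $n_i/|n_i|$. These faces have total area
$\mc H^{d-1}(S)|n_i|/|n|$, and the ends of the prisms have total area
$O(1/k)$. The resulting sets $V_k$ converge to $V$ in $L^1$, and
\[
\Per_\tau(V_k)-\Per_\tau(V)\;\longrightarrow\;
\frac{\mc H^{d-1}(S)}{|n|}\,\big[\tau(n_1)+\tau(n_2)-\tau(n)\big]\;.
\]
The limit is nonnegative because $\mc F$ is lower semicontinuous.
\end{proof}

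\section{Large deviations and projections}
\label{s5}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
By \eqref{I} the functional $I$ is affine. It is lower semicontinuous on a
compact space, hence good. By Section~\ref{s3}, the limits in $T$ are
bounded by $-N^{1-d}\inf_{\ms C}I_N$ from above and by
$-N^{1-d}\inf_{\ms O}I_N$ from below. As $\ms C$ is compact and $\ms O$ is
open, Theorem~\ref{t:gamma} yields
\[
\liminf_N\,N^{1-d}\inf_{\ms C}I_N\ge\inf_{\ms C}I\;,\qquad
\limsup_N\,N^{1-d}\inf_{\ms O}I_N\le\inf_{\ms O}I\;.
\]
This is the mechanism used in \cite{BGL}; see also \cite{Mar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phi}]
(i) Let $s=\lambda/N$ and $G(\rho)=(\bb A/q)\int_\Omega\rho$. Consider a
sequence $\mu_N$ with $H_N(\mu_N)=O(N^{d-1})$. The rates $\mf r^N_x$ and
$\mf r_x$ differ only on a boundary layer. By \eqref{ext} and
Lemma~\ref{l:loc}(b),
\[
\frac{e^{-s}H_N(\mu_N)+(1-e^{-s})\,\mu_N(\mf r^N)}{N^{d-1}}
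=\frac{H_N(\mu_N)}{N^{d-1}}+\lambda\,\mu_N\big(G(\pi_N)\big)+o(1)\;.
\]
This applies to the sequences of Proposition~\ref{p:sup}. It also applies
to $\mu_{N,\lambda}$: comparing with $\nu$ in \eqref{RR}, and using
$0\le\mf r^N\le|\Lambda_N|$, we get $H_N(\mu_{N,\lambda})=O(N^{d-1})$.

Since $G$ is continuous, Theorem~\ref{t:gamma} shows that
$-N^{1-d}\psi_N(\lambda/N)$ converges to the minimum of
$\int(\mc F+\lambda G)\,d\wp$. It also shows that the cluster points of
$\mu_{N,\lambda}\circ\pi_N^{-1}$ attain this minimum. As
$G(\rho_V)=\bb A|\Omega\setminus V|$, this proves (i).

\smallskip
(ii) By Proposition~\ref{p:tau}, $W$ has nonempty interior. The Wulff
inequality \cite[Chapter 20]{Ma} reads
\begin{equation}
\label{wulff}
\Per_\tau(V)\ge d\,|W|^{1/d}\,|V|^{1-1/d}\;.
\end{equation}
It holds even if the origin lies on the boundary of $W$, because
translating $W$ does not change $\Per_\tau$. Hence $\lambda_c>0$, and
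clearly $\lambda_c<\infty$. Write
\[
\varphi(\lambda)+\lambda\bb A|\Omega|
=\max_V\big\{\lambda\bb A|V|-\Per_\tau(V)\big\}\;.
\]
For $\lambda<\lambda_c$ the only maximizer is the empty set. For
$\lambda>\lambda_c$ the maximum is positive, so by \eqref{wulff} every
maximizer satisfies $|V|\ge|W|(d/\lambda\bb A)^d$. The number $\bb A|V|$ is
a subgradient at $\lambda$ of the convex function on the left. Letting
$\lambda\downarrow\lambda_c$ gives the bound on the jump.

\smallskip
(iii) By the spectral theorem,
\[
\nu(g_s)^2\,e^{T\psi_N(s)}\le\bb E^N_\nu[e^{-s\mc A_T}]\le e^{T\psi_N(s)}\;.
\]
Since $\nu(g_s^2)=1$, we have
$\nu(g_s)^2\ge\|g_s\|_\infty^{-2}\ge(p\wedge q)^{|\Lambda_N|}$. The
logarithm of the expectation thus equals $T\psi_N(s)+O(N^d)$, which settles
the case $T/N\to\infty$.

Assume now that $T/N\to0$. By Jensen's inequality the logarithm is at least
$-sT\nu(\mf r^N)$. For the converse bound, recall that
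\[
\exp\Big\{-2s\mc A_T+(1-e^{-2s})\int_0^T\mf r^N(\eta(t'))\,dt'\Big\}
\]
has mean one. Let $t=T(1-e^{-2s})$. Schwarz inequality, followed by
Jensen's inequality in the time variable and stationarity, gives
\[
\log\bb E^N_\nu[e^{-s\mc A_T}]\le\tfrac12\log\nu\big(e^{-t\,\mf r^N}\big)
\le-\tfrac t2\,\nu(\mf r^N)+Ct^2N^d\;.
\]
The last step is the bounded differences inequality, as one spin changes
$\mf r^N$ by at most $|U|+1$. To conclude, note that
$t=(2\lambda+o(1))T/N$ and $\nu(\mf r^N)=(\bb A|\Omega|+o(1))N^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:act}]
Let $\varphi_N(\lambda)=N^{1-d}\psi_N(\lambda/N)$. It is convex and, by the
Perron-Frobenius theorem, analytic. The G\"artner-Ellis theorem \cite{DZ}
gives, for fixed $N$, a large deviations principle for $\mc A_T/(TN^d)$
with speed $TN^{d-1}$ and rate
$\mc I_N(a)=\sup_\lambda\{-\lambda a-\varphi_N(\lambda)\}$.

Pointwise convergence of finite convex functions implies the
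$\Gamma$-convergence of their Legendre transforms
\cite[Theorems 7.17 and 11.34]{RW}. Hence $\mc I_N$ $\Gamma$-converges to
$\mc I$. The sequence is equi-coercive because $\varphi_N(\pm1)$ is
bounded. We conclude as in the proof of Theorem~\ref{t:ldp}.
\end{proof}

\section{Optimal shapes}
\label{s6}

The form of the planar solution is familiar from the Cheeger problem
\cite{KL,KN} and from the constrained Wulff problem for the Ising model
\cite{SS}. The comparison argument for uniqueness is also standard, see
\cite{ACC}. Since our surface tension is neither even nor strictly
positive, we include the proof.

\begin{proof}[Proof of Theorem~\ref{t:2d}]
Set $\Phi_r(V)=|V|-r\Per_\tau(V)$, so that
$\varphi(\lambda)=-\lambda\bb A|\Omega|+r^{-1}\max_V\Phi_r(V)$. For a
planar convex set $K$, the quantity $\Per_\tau(K)$ is twice the mixed area
of $K$ and $W$. It is therefore increasing in $K$, and \cite[Chapter 5]{Sc}
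\begin{equation}
\label{st}
|K+tW|=|K|+t\Per_\tau(K)+t^2|W|\;,\qquad
\Per_\tau(K+tW)=\Per_\tau(K)+2t|W|\;.
\end{equation}
When $|\Omega_r|>0$ this gives $\Phi_r(V_r)=|\Omega_r|-r^2|W|$. As
$\Phi_r(\varnothing)=0$, the formula for $\varphi$ reduces to the bound
\begin{equation}
\label{ub}
\Phi_r(V)\le\big(|\Omega_r|-r^2|W|\big)^+\;,\qquad V\subset\Omega\;.
\end{equation}

Consider first a convex polygon $K=\bigcap_j\{y\cdot n_j\le b_j\}$. Then
\[
K_t:=\{y:y+tW\subset K\}=\bigcap_j\{y\cdot n_j\le b_j-t\,\tau(n_j)\}\;.
\]
Let $t_0$ be the largest $t$ for which $K_t\ne\varnothing$. We have
$|K_{t_0}|=0$, and $\frac d{dt}|K_t|=-\Per_\tau(K_t)$ for $t<t_0$. Since
$K_t+tW\subset K$, by \eqref{st}
$\Per_\tau(K_t)\le\Per_\tau(K)-2t|W|$. Integrating, we obtain
\begin{equation}
\label{conv}
\Phi_r(K)\le0\ \text{ if }r\ge t_0\;,\qquad
\Phi_r(K)\le|K_r|-r^2|W|\ \text{ if }r<t_0\;.
\end{equation}

Let now $V$ be a closed polygonal subset of $\Omega$. As $\tau$ is convex,
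the $\tau$-length of a segment is at most that of any path with the same
endpoints. Replacing a connected polygonal set by its convex hull thus does
not increase $\Per_\tau$. Apply this to each component of $V$, and then
repeatedly to the union of two hulls that intersect. We end with disjoint
convex polygons $K^i\subset\Omega$ which cover $V$ and satisfy
$\sum_i\Per_\tau(K^i)\le\Per_\tau(V)$. Hence
$\Phi_r(V)\le\sum_i\Phi_r(K^i)$. Since $0\in W$, the sets $K^i_r$ are
disjoint subsets of $\Omega_r$, and \eqref{conv} implies \eqref{ub}. The
approximation used in Proposition~\ref{p:sup} extends \eqref{ub} to all
sets of finite perimeter.

The function $|\Omega_r|-r^2|W|$ is continuous and strictly decreasing in
$r$, which identifies $\lambda_c$. To prove uniqueness, let $V$ maximize
$\Phi_r$ and $V'$ maximize $\Phi_{r'}$, with $r'<r$. Compare $V$ with
$V\cap V'$ and $V'$ with $V\cup V'$. This gives
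\[
\Big(\frac1r-\frac1{r'}\Big)|V\setminus V'|\ge
\Per_\tau(V)+\Per_\tau(V')-\Per_\tau(V\cap V')-\Per_\tau(V\cup V')\;.
\]
The right-hand side is nonnegative by \cite[Theorem 16.3]{Ma}, so that
$V\subset V'$ up to a null set. For $\lambda>\lambda_c$ and small
$\epsilon$, every maximizer of $\Phi_r$ thus lies between $V_{r+\epsilon}$
and $V_{r-\epsilon}$. By \eqref{st}, $|V_r|$ is continuous in $r$ as long
as $\Omega_r$ has interior points. Therefore $V_r$ is the only maximizer,
and the last assertion follows from Theorem~\ref{t:phi}(i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:corner}]
If $q\ge0.95$, then $2\beta\ge2(0.95-\sqrt{0.05})^2>1$, so that
$d\beta>q$.

Clearly $\varphi\ge-\Per_\tau(\Omega)$, and for $\lambda>0$ the minimizers
satisfy $\lambda\bb A|\Omega\setminus V|\le\Per_\tau(\Omega)$. They
converge to $\Omega$ as $\lambda\to+\infty$, and the lower semicontinuity
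of $\mc F$ gives the limit of $\varphi$.

For small $t>0$, remove from $\Omega$ the corner
$\{y:\sum_i(1-y_i)<t\}$, and call $V$ the remaining set. Let
$\alpha=t^{d-1}/(d-1)!$. From each face with normal $e_i$ we have removed
an area $\alpha$, whose cost was at least $\beta\alpha$. The new face has
normal $(1,\dots,1)/\sqrt d$ and area $\sqrt d\,\alpha$, so its cost is at
most $q\alpha$. Therefore
\[
-\varphi(\lambda)\le\Per_\tau(\Omega)-(d\beta-q)\,\frac{t^{d-1}}{(d-1)!}
+\lambda\bb A\,\frac{t^d}{d!}\;,
\]
and the right-hand side is smaller than $\Per_\tau(\Omega)$ if $t$ is small
enough.
\end{proof}

\appendix

\section{Local bounds}
\label{sA}

We use the positivity of the spectral gap of the East model \cite{AD},
\cite[Theorem 6.1]{CMRT}, in the following form. There is
$\gamma=\gamma(q)>0$ such that, for all $m\ge1$ and all
$g\colon\{0,1\}^m\to\bb R$,
\begin{equation}
\label{gap}
\gamma\Var_\nu(g)\le\sum_{k=1}^m\nu\big(\eta_{k-1}\Var_kg\big)\;,
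\qquad\text{with }\eta_0=1\;.
\end{equation}

\begin{lemma}
\label{l:path}
Let $x_0,\dots,x_m$ be distinct sites with $x_{k-1}-x_k\in U$. For every
state $\mu$,
\[
\gamma\,\mc E_{x_m}(\mu;\eta_{x_0})\le\sum_{k=1}^m\mc D_{x_k}(\mu)\;.
\]
\end{lemma}

\begin{proof}
Let $g=\sqrt{d\mu/d\nu}$. Freeze all spins outside $\{x_1,\dots,x_m\}$,
with $\eta_{x_0}=1$. The average of $\Var_{x_m}g$ over the free spins is at
most the variance of $g$ with respect to all of them. Apply \eqref{gap},
use that $\eta_{x_{k-1}}\le c_{x_k}$, and integrate over the frozen spins.
\end{proof}

The next lemma says that a state of small energy is locally a mixture of
$\nu$ and of the empty configuration. Estimates of this kind are also at
the basis of \cite{BT}.

\begin{lemma}
\label{l:loc}
Let $L_k\to\infty$, and let $B_k\subset\bb Z^d$ have diameter $O(L_k)$. Let
$\mu_k$ be states whose energy in the $\ell$-neighborhood of $B_k$ is
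$o(L_k^d)$ for each fixed $\ell$. Then the sum over $x\in B_k$ of each of
the following quantities is $o(L_k^d)$:
\begin{itemize}
\item[(a)] $\big(\mu_k(\eta_x)-q\big)^+$;
\item[(b)] $\big|\mu_k(\mf r_x)-(\bb A/q)\,\mu_k(\eta_x)\big|$;
\item[(c)] $\big(\mc E_x(\mu_k;1)-1+\mu_k(\eta_x)/q\big)^+$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $k$. Fix $\ell>4R+1$, let $K=\{-R,\dots,R\}^d$, and set
\[
\chi_x=\max\big\{\eta_y:y\in x+\{R+1,\dots,\ell\}^d\big\}\;,\qquad
\delta_x=\mc D_{x+\{-R,\dots,\ell\}^d}(\mu)\;.
\]
By hypothesis $\sum_{x\in B}\delta_x=o(L^d)$, hence also
$\sum_{x\in B}\sqrt{\delta_x}=o(L^d)$.

Each site $y$ in the definition of $\chi_x$ is joined to each $z\in x+K$ by
a path with steps in $\{-e_1,\dots,-e_d\}$. Since
$\chi_x\le\sum_y\eta_y$, Lemma~\ref{l:path} gives
\begin{equation}
\label{a1}
\sum_{z\in x+K}\mc E_z(\mu;\chi_x)\le C_\ell\,\delta_x\;.
\end{equation}
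Let $g=\sqrt{d\mu/d\nu}$, and let $\bar g$ be its $\nu$-average over the
spins in $x+K$. The function $\chi_x$ does not depend on these spins. By
\eqref{a1} and the tensorization of the variance,
$\nu(\chi_x(g-\bar g)^2)\le C_\ell\,\delta_x$.

Let $f$ be a function of the spins in $K$, with values in $[0,1]$ and
vanishing on the empty configuration. Denote by $f_x$ its translate by $x$.
As $\nu(\chi_x\bar g^2(f_x-\nu(f)))=0$, Schwarz inequality yields
\begin{equation}
\label{a2}
\big|\mu(\chi_xf_x)-\nu(f)\,\mu(\chi_x)\big|
\le\nu\big(\chi_x\,|g^2-\bar g^2|\big)\le2\sqrt{C_\ell\,\delta_x}\;.
\end{equation}

The term $(1-\chi_x)f_x$ is bounded deterministically. Given $v\in K$, call
$x$ \emph{bad} if $\eta_{x+v}=1$ and $\chi_x=0$. If $x$ is bad, then
$\chi_{x-j\mathbf 1}=1$ for $2R+1\le j\le\ell-R$, where
$\mathbf 1=(1,\dots,1)$. Among $\ell-R$ consecutive sites of a line
$x+\bb Z\mathbf 1$, at most $2R+1$ are therefore bad. Summing over $v$,
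we get $\sum_{x\in B}(1-\chi_x)f_x\le CL^d/\ell$ for large $L$, with $C$
independent of $\ell$. Together with \eqref{a2}, this gives
\begin{equation}
\label{a3}
\sum_{x\in B}\big|\mu(f_x)-\nu(f)\,\mu(\chi_x)\big|\le CL^d/\ell+o(L^d)\;.
\end{equation}

Apply \eqref{a3} to $f=\eta_0$ and to $f=\mf r_0$, and let $\ell\to\infty$
after $L\to\infty$. This proves (a) and (b). For (c), by (E1) and
\eqref{a1},
\[
\mc E_x(\mu;1)\le C_\ell\,\delta_x+1-\mu(\chi_x)\;,
\]
and \eqref{a3} allows us to replace $\mu(\chi_x)$ by $\mu(\eta_x)/q$.
\end{proof}

\begin{lemma}
\label{l:bounds}
For each unit vector $n$, $\beta\,\sigma_U(n)\le\tau(n)\le q\,\sigma_U(n)$.
\end{lemma}

\begin{proof}
By (E3), $\mc D_x(\nu^n)$ vanishes outside the slab
$\{-\sigma_U(n)\le x\cdot n<0\}$, and is at most $q$ in it. If
$\sigma_U(n)=0$ there is nothing more to prove. Otherwise choose $u\in U$
with $u\cdot n=\sigma_U(n)$. The slab is a fundamental domain for the
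translation by $u$, so it contains $(\sigma_U(n)+o(1))L^{d-1}$ sites of
$\Lambda^n_L$, and likewise of $\Lambda^n_{L+b}$. The upper bound follows
by using $\nu^n$ as a trial state in \eqref{tau}.

For the lower bound, let $\mu$ denote any of the states competing in
\eqref{tau}. The sites $x\in\Lambda^n_L$ of the slab lie on distinct orbits
$x+\bb Zu$. It suffices to show that each such orbit carries an energy of
at least $\beta$ in $\Lambda^n_{L+b}$.

The orbit meets $\Lambda^n_L$ in consecutive sites $x_1,\dots,x_{m-1}$,
with $x_{k-1}=x_k+u$. The adjacent sites $x_0$ and $x_m$ are outside
$\Lambda_L^n$ and satisfy $x_0\cdot n\ge0>x_m\cdot n$. Hence
$\mu(\eta_{x_0})=q$ and $\mu(\eta_{x_m})=0$. By Lemma~\ref{l:path} and
(E3),
\[
\sum_{k=1}^m\mc D_{x_k}(\mu)\ge\gamma\,\mc E_{x_m}(\mu;\eta_{x_0})=\gamma q^2\;.
\]

To get the second term in the definition of $\beta$, let $G_k$ be the event
that $x_k$ is the last excited site among $x_0,\dots,x_m$. Set
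$w_k=\eta_{x_{k-1}}\prod_{j>k}(1-\eta_{x_j})$. Then $w_k\le c_{x_k}$,
$w_k(1-\eta_{x_k})=\mathbf 1_{G_{k-1}}$, and
$w_k\eta_{x_k}\le\mathbf 1_{G_k}$. By \eqref{two} and the triangle
inequality in $\bb R^m$,
\[
\Big(\sum_{k=1}^m\mc D_{x_k}(\mu)\Big)^{1/2}\ge
\Big(q\sum_{k=0}^{m-1}\mu(G_k)\Big)^{1/2}-\Big(p\sum_{k=1}^m\mu(G_k)\Big)^{1/2}
\ge q-\sqrt p\;.
\]
In the last step we used that the events $G_k$ are disjoint and that,
almost surely, one of $G_0,\dots,G_{m-1}$ occurs when $\eta_{x_0}=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Alberti, G. Bellettini: A non-local anisotropic model for
phase transitions: asymptotic behaviour of rescaled energies. European J.
Appl. Math. 9 (1998).

\bibitem{AD} D. Aldous, P. Diaconis: The asymmetric one-dimensional
constrained Ising model: rigorous results. J. Stat. Phys. 107 (2002).

\bibitem{ACC} F. Alter, V. Caselles, A. Chambolle: A characterization of
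convex calibrable sets in $\bb R^N$. Math. Ann. 332 (2005).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara: \emph{Functions of bounded
variation and free discontinuity problems}. Oxford University Press, 2000.

\bibitem{BGL} L. Bertini, D. Gabrielli, C. Landim: Concurrent
Donsker-Varadhan and hydrodynamical large deviations. arXiv:2111.05892.

\bibitem{BIV} T. Bodineau, D. Ioffe, Y. Velenik: Rigorous probabilistic
analysis of equilibrium crystal shapes. J. Math. Phys. 41 (2000).

\bibitem{BLT} T. Bodineau, V. Lecomte, C. Toninelli: Finite size scaling of
the dynamical free-energy in a kinetically constrained model. J. Stat.
Phys. 147 (2012).

\bibitem{BT} T. Bodineau, C. Toninelli: Activity phase transition for
constrained dynamics. Comm. Math. Phys. 311 (2012).

\bibitem{CMRT} N. Cancrini, F. Martinelli, C. Roberto, C. Toninelli:
Kinetically constrained spin models. Probab. Theory Related Fields 140
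(2008).

\bibitem{CVWT} C. Casert, T. Vieijra, S. Whitelam, I. Tamblyn: Dynamical
large deviations of two-dimensional kinetically constrained models using a
neural-network state ansatz. Phys. Rev. Lett. 127 (2021).

\bibitem{CBG} L. Causer, M. C. Ba\~nuls, J. P. Garrahan: Optimal sampling
of dynamical large deviations in two dimensions via tensor networks. Phys.
Rev. Lett. 130 (2023).

\bibitem{CFM} P. Chleboun, A. Faggionato, F. Martinelli: Relaxation to
equilibrium of generalized East processes on $\bb Z^d$: renormalization
group analysis and energy-entropy competition. Ann. Probab. 44 (2016).

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon:
\emph{Schr\"odinger operators}. Springer, 1987.

\bibitem{DZ} A. Dembo, O. Zeitouni: \emph{Large deviations techniques and
applications}. Second edition, Springer, 1998.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan: Asymptotic evaluation of
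certain Markov process expectations for large time, I. Comm. Pure Appl.
Math. 28 (1975).

\bibitem{FM} I. Fonseca, S. M\"uller: Relaxation of quasiconvex functionals
in $BV(\Omega,\bb R^p)$ for integrands $f(x,u,\nabla u)$. Arch. Rational
Mech. Anal. 123 (1993).

\bibitem{FA} G. H. Fredrickson, H. C. Andersen: Kinetic Ising model of the
glass transition. Phys. Rev. Lett. 53 (1984).

\bibitem{GJ} J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van
Duijvendijk, F. van Wijland: Dynamical first-order phase transition in
kinetically constrained models of glasses. Phys. Rev. Lett. 98 (2007).

\bibitem{HT} I. Hartarsky, C. Toninelli: \emph{Kinetically constrained
models}. Springer, 2025.

\bibitem{JE} J. J\"ackle, S. Eisinger: A hierarchically constrained kinetic
Ising model. Z. Phys. B 84 (1991).

\bibitem{KL} B. Kawohl, T. Lachand-Robert: Characterization of Cheeger sets
for convex subsets of the plane. Pacific J. Math. 225 (2006).

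\bibitem{KN} B. Kawohl, M. Novaga: The $p$-Laplace eigenvalue problem as
$p\to1$ and Cheeger sets in a Finsler metric. J. Convex Anal. 15 (2008).

\bibitem{Ma} F. Maggi: \emph{Sets of finite perimeter and geometric
variational problems}. Cambridge University Press, 2012.

\bibitem{Mar} M. Mariani: A $\Gamma$-convergence approach to large
deviations. Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).

\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets: \emph{Variational analysis}.
Springer, 1998.

\bibitem{Sc} R. Schneider: \emph{Convex bodies: the Brunn-Minkowski
theory}. Second edition, Cambridge University Press, 2014.

\bibitem{SS} R. H. Schonmann, S. B. Shlosman: Constrained variational
problem with applications to the Ising model. J. Stat. Phys. 83 (1996).

\end{thebibliography}

\end{document}
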